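\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\alpha}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Analytic Torsion of a Cone]{A Short Computation of the Analytic Torsion of a Bounded Generalized Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of B. Vertman's formula for the analytic torsion of a bounded generalized cone. It rests on an identity which shows that the contribution of a single eigenform of the base differs from an elementary function by a term with a double zero at the origin. The argument needs no condition on the small eigenvalues of the base. We also recover the formulas in dimensions two and three and for a cone over $S^1$.
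\end{abstract}

\maketitle

\section{Introduction}

D. B. Ray and I. M. Singer [RS] defined analytic torsion as a spectral counterpart of Reidemeister torsion. J. Cheeger [Ch1] and W. M\"uller [Mu] proved that the two agree on closed manifolds. After Cheeger had developed spectral geometry on spaces with conical singularities [Ch2], A. Dar [Dar] showed that analytic torsion is defined there too. The model for such a singularity is the bounded generalized cone
$$M=(0,1]\times N,\qquad g^M=dx^2\oplus x^2g^N,$$
and M. Lesch [L1, Problem 5.3] asked for its torsion.

B. Vertman gave the answer in [V, Theorems 8.1 and 8.2]. The eigenvalues on $M$ are squares of zeros of Bessel type functions whose order $\nu$ runs through a set determined by the spectrum of $N$. The main task is to continue a double series, over the orders and over the zeros, to $s=0$.

Vertman does this with the method of M. Spreafico [S], which writes the series as a Mellin transform of a contour integral. His proof uses expansions of Bessel functions for large order, for large argument and for small argument in the complex domain. It also uses Lesch's theorem on singular Sturm--Liouville determinants [L1] and an auxiliary series evaluated by M. Bordag, K. Kirsten and J. S. Dowker [BKD]. L. Hartmann and M. Spreafico [HS] compute the torsion with absolute and ideal boundary conditions from Spreafico's general theory of double series. Determinants of the individual Laplacians had been studied earlier in [BKD] and [DK]. A different way of summing infinitely many determinants, by joint resolvent expansions, is developed in [LV] for regular Sturm--Liouville operators.

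The proof below starts from a single order $\nu$. Its contribution to the torsion is the difference $h_{\nu,\A}$ of a Robin and a Dirichlet zeta-function, where $\A$ is the Robin parameter. We show that
\begin{equation}\label{idea}
h_{\nu,\A}(s)=\tfrac12(\nu+\A)^{-2s}+s^2\,\nu^{-2s}E_\nu(s),
\end{equation}
where $E_\nu$ is holomorphic for $\Re s>-1/2$ and is given near $s=0$ by an absolutely convergent integral over the positive real axis.

The three parts of Vertman's formula can be read off from \eqref{idea}. Summing the first term over $\nu$ gives the shifted zeta-function of the base. Because of the factor $s^2$, the sum of the second terms affects the derivative at zero only through its poles, and this gives the residues. The case $\A=\nu$ gives the terms with Betti numbers.

Thus the proof needs neither contour integrals nor a theory of double series or of one-dimensional determinants, and no finite parts arise that would have to cancel later. All degrees and both parities of the dimension are treated at once. We quote Hodge theory and the heat expansion on the closed manifold $N$, textbook facts on Bessel functions, and Hadamard's factorization and three circles theorems. The only uniform expansion we use is Debye's, for real arguments, and its coefficients already occur in the statement of the result. The hypothesis of [V] that the non-zero eigenvalues of $N$ exceed one plays no role; that it is inessential was already pointed out there.

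Several ingredients come from earlier work. The decomposition in Section \ref{sec-dec} goes back to Cheeger [Ch2] and, in the form of subcomplexes, to Lesch's notes [L2] as presented in [V]. So does the shift of the order in Section \ref{sec-II}. Representing Bessel zeta-functions by real integrals of $\log I_\nu$ and inserting Debye's expansion is the technique of [BKD], which is the closest earlier argument. The quotient of the Robin and Dirichlet characteristic functions is an eigenvalue of the Dirichlet-to-Neumann operator, familiar from gluing formulas for determinants [BFK], [KL]. Our contribution is the comparison \eqref{idea} and its use to carry out the whole computation.

The general formula is Theorem \ref{total}. Vertman's two theorems follow as Theorems \ref{final-odd} and \ref{final-even}.

\section{The Torsion and the Data on the Base}

Let $(N,g^N)$ be a closed oriented Riemannian manifold of dimension $n\geq1$, and let $M$ be the cone above. Let $\Omega^k_0(M)$ denote the smooth $k$-forms with compact support in $(0,1)\times N$, and let $d_{k,\min}$ be the $L^2$-closure of $d$ on $\Omega_0^k(M)$. The relative Laplacians are
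$$\triangle_k=d_{k,\min}^*d_{k,\min}+d_{k-1,\min}d_{k-1,\min}^*.$$
Write $\zeta(s,\triangle_k)$ for the sum of $\lambda^{-s}$ over the non-zero eigenvalues of $\triangle_k$, and put
$$T(M,s):=\frac12\sum_{k=0}^{n+1}(-1)^k\,k\,\zeta(s,\triangle_k),\qquad \log T(M):=T'(M,0).$$
Convergence for large $\Re s$ and regularity of the continuation at $s=0$ will come out of the proof.

Let $b_k$ be the Betti numbers of $N$ and put $\A_k:=(n-1)/2-k$. For $0\le k\le n-1$ let $F_k$ be the family of numbers
$$\nu=\sqrt{\eta+\A_k^2},$$
where $\eta$ runs with multiplicity through the non-zero eigenvalues of the Laplacian on coclosed $k$-forms of $N$. The operator $*d$ identifies these eigenspaces in degrees $k$ and $n-1-k$, so
\begin{equation}\label{duality}
\A_{n-1-k}=-\A_k,\qquad F_{n-1-k}=F_k.
\end{equation}
For $\A=\pm\A_k$ set
$$\zeta_{k,N}(s):=\sum_{\nu\in F_k}\nu^{-s},\qquad \zeta_{k,N}(s,\A):=\sum_{\nu\in F_k}(\nu+\A)^{-s}.$$
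By the Hodge decomposition,
$$\sum_{\nu\in F_k}e^{-\tau\nu^2}=e^{-\tau\A_k^2}\sum_{j=0}^k(-1)^{k-j}\bigl(\operatorname{Tr}e^{-\tau\triangle_{j,N}}-b_j\bigr).$$
The heat expansion on $N$ (see [G]) therefore shows that $\zeta_{k,N}(s)$ converges for $\Re s>n$, extends meromorphically with at most simple poles, and is regular at $s=0$. We write $\Res\zeta_{k,N}(r)$ for its residue at $s=r$. By the binomial series,
$$\zeta_{k,N}(s,\A)-\sum_{r=0}^n\binom{-s}{r}\A^r\zeta_{k,N}(s+r)$$
is holomorphic for $\Re s>-1$. Hence $\zeta_{k,N}(s,\A)$ is regular at $s=0$ as well.

The result involves the coefficients of Debye's expansion ([AS, 9.7.7 and 9.7.9], [O, Chapter 10, \S7]), which we now state. Put $t=(1+z^2)^{-1/2}$ and $\xi=1/t+\log\frac{zt}{1+t}$. As $\nu\to+\infty$, uniformly for $0<z<\infty$,
\begin{equation}\label{debye}
\begin{aligned}
\sqrt{2\pi\nu}\,e^{-\nu\xi}\,t^{-1/2}\,I_\nu(\nu z)&\sim U:=\sum_{r\ge0}u_r(t)\nu^{-r},\\
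\sqrt{2\pi\nu}\,e^{-\nu\xi}\,z\,t^{1/2}\,I'_\nu(\nu z)&\sim V:=\sum_{r\ge0}v_r(t)\nu^{-r}.
\end{aligned}
\end{equation}
Here $u_0=v_0=1$ and
\begin{align*}
u_{r+1}&=\tfrac12t^2(1-t^2)u_r'+\tfrac18\int_0^t(1-5\tau^2)u_r(\tau)\,d\tau,\\
v_{r+1}&=u_{r+1}+t(t^2-1)\bigl(\tfrac12u_r+tu_r'\bigr).
\end{align*}
Following [BKD] and [V], define polynomials $D_r$ and $M_r$ by the formal series
$$\log U=\sum_{r\ge1}D_r(t)\nu^{-r},\qquad \log\Bigl(V+\frac{\A t}{\nu}U\Bigr)=\sum_{r\ge1}M_r(t,\A)\nu^{-r}.$$
By the recursion they have the form
$$D_r(t)=\sum_{b=0}^rx_{r,b}\,t^{r+2b},\qquad M_r(t,\A)=\sum_{b=0}^rz_{r,b}(\A)\,t^{r+2b}.$$
With $\psi=\Gamma'/\Gamma$ and Euler's constant $\gamma$, we abbreviate
\begin{equation}\label{C}
C_r(\A):=(-1)^{r+1}\frac{\A^r}{r}\Bigl(\frac\gamma2+\psi(r)\Bigr)+\frac12\sum_{b=0}^r\bigl(x_{r,b}-z_{r,b}(\A)\bigr)\psi\Bigl(b+\frac r2\Bigr).
\end{equation}

\section{Splitting the de Rham complex}\label{sec-dec}

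Let $\lambda_1<\lambda_2<\cdots$ be the squares of the positive zeros of $J_\nu$. Let $\mu_1<\mu_2<\cdots$ be the squares of the positive zeros of $\A J_\nu(x)+xJ_\nu'(x)$. Put
$$\zeta_\nu(s):=\sum_i\lambda_i^{-s},\qquad h_{\nu,\A}(s):=\sum_i\bigl(\mu_i^{-s}-\lambda_i^{-s}\bigr).$$

\begin{prop}\label{splitting}
The series $\zeta(s,\triangle_k)$ converge for $\Re s>n$, and there
$$T(M,s)=\frac12\sum_{k=0}^{n-1}(-1)^kZ_k(s)+Z_{\rm har}(s),$$
where
$$Z_k(s):=\sum_{\nu\in F_k}h_{\nu,\A_k}(s),\qquad Z_{\rm har}(s):=-\frac12\sum_{k=0}^n(-1)^kb_k\,\zeta_{|\A_k|}(s).$$
Moreover $\mu_1\ge\nu^2-\A_k^2$ for $\nu\in F_k$ and $\A=\A_k$.
\end{prop}

\begin{proof}
Let $\cH=L^2((0,1),x\,dx)$ and $\cV=\{u\in\cH:\ u',\,u/x\in\cH\}$. In the variable $\log x$, the space $\cV$ is the Sobolev space $H^1(-\infty,0)$. So its elements are bounded and tend to zero as $x\to0$, the inclusion $\cV\subset\cH$ is compact, and the closure of $C_0^\infty(0,1)$ in $\cV$ is $\cV_0=\{u\in\cV: u(1)=0\}$.

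Choose orthonormal bases of the coclosed forms on $N$ consisting of eigenforms. Let $\phi$ be a basis element of degree $k$ with eigenvalue $\eta$, and write $\A=\A_k$. If $\eta>0$, put $\widehat\phi=\eta^{-1/2}d\phi$. The forms
$$x^{-\A}u\,\phi,\qquad x^{-\A}u_1\,dx\wedge\phi+x^{1-\A}u_2\,\widehat\phi,\qquad x^{1-\A}u\,dx\wedge\widehat\phi$$
make up isometric copies of $\cH$, $\cH^2$, $\cH$ in degrees $k$, $k+1$, $k+2$. On them $d$ acts by
$$Au=\Bigl(u'-\frac{\A u}x,\ \frac{\sqrt\eta\,u}x\Bigr),\qquad B(u_1,u_2)=u_2'+\frac{(1-\A)u_2-\sqrt\eta\,u_1}{x}.$$
We call this a subcomplex of type I. If $\eta=0$, we omit the terms with $\widehat\phi$ and get a subcomplex $\cH\to\cH$ of type II, with $Au=u'-\A u/x$.

By the Hodge decomposition on $N$, the $L^2$-forms on $M$ are the orthogonal sum of these subcomplexes. The projections onto them preserve $\Omega_0^*(M)$ and commute with $d$. Hence $d_{\min}$ is the direct sum of the closures of the operators $A$ and $B$ on compactly supported functions. We denote the closures by the same letters.

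\emph{Type I.} The three Laplacians are $A^*A$, $AA^*+B^*B$ and $BB^*$. Since $BA=0$, the non-zero spectrum of the middle one is the union of those of the other two. The subcomplex therefore contributes
$$\tfrac12(-1)^k\bigl(\zeta(s,BB^*)-\zeta(s,A^*A)\bigr)$$
to $T(M,s)$. We have $B^*u=-(\sqrt\eta\,u/x,\ u'+\A u/x)$ on the maximal domain, and this domain is $\cV$ because $\eta>0$. For $u\in\cV$ and $\nu^2=\eta+\A^2$, integration of the cross term gives
$$\|u'\pm\A u/x\|^2+\eta\|u/x\|^2=\|u'\|^2+\nu^2\|u/x\|^2\pm\A|u(1)|^2.$$
So $BB^*$ belongs to this quadratic form with the plus sign on $\cV$, and $A^*A$ belongs to its restriction to $\cV_0$. Both operators are discrete and bounded below by $\eta$.

Their eigenfunctions are the solutions in $\cV$ of
$$-u''-u'/x+\nu^2u/x^2=\lambda u$$
with $u'(1)+\A u(1)=0$ and $u(1)=0$, respectively. Now $J_\nu(\sqrt\lambda\,x)$ lies in $\cV$, whereas $Y_\nu(\sqrt\lambda\,x)$ is unbounded. Hence the spectra are $\{\mu_i\}$ and $\{\lambda_i\}$, and $\mu_1\ge\eta$.

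\emph{Type II.} The contribution is $-\frac12(-1)^k\zeta(s,A^*A)$. On $C_0^\infty(0,1)$ we have $\|Au\|^2=\|u'\|^2+\A^2\|u/x\|^2$. For $\A\ne0$ this is the Dirichlet problem just solved, with $\nu=|\A|$. For $\A=0$ it is the Dirichlet problem for radial functions on the unit disc, because a point in the plane has capacity zero. In both cases $\zeta(s,A^*A)=\zeta_{|\A|}(s)$.

\emph{Convergence.} Let $j_{0,i}\sim\pi i$ be the positive zeros of $J_0$. Since $\|u/x\|\ge\|u\|$ and $\cV_0$ has codimension one in $\cV$, the min-max principle gives
$$\mu_{i+1}\ge\lambda_i\ge j_{0,i}^2+\nu^2\ge\nu j_{0,i}.$$
Together with $\mu_1\ge\eta$, this shows that all series converge absolutely for $\Re s>n$.
\end{proof}

\section{Auxiliary analysis of a single order}

In this section $\nu>0$ and $\A>-\nu$ are arbitrary. Put $w(z):=zI_\nu'(z)/I_\nu(z)$. The product formula [AS, 9.5.10] says that $I_\nu(z)$ is a constant multiple of $z^\nu\prod_i(1+z^2/\lambda_i)$. Hence
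\begin{equation}\label{ML}
w(z)=\nu+2\sum_i\frac{z^2}{z^2+\lambda_i}.
\end{equation}

As a function of $z^2$, the right hand side is non-real off the real axis. On the real axis it has positive derivative, and it runs from $-\infty$ to $+\infty$ between consecutive poles. Since $\A+w(0)>0$, the zeros of $\A+w$ are the points $z^2=-\mu_i$, they are simple, and
$$0<\mu_1<\lambda_1<\mu_2<\lambda_2<\cdots.$$
These points are the zeros of $z^{-\nu}(\A I_\nu+zI_\nu')$, an entire function of $z^2$ of order less than one. Hadamard's factorization theorem gives
\begin{equation}\label{product}
\frac{\A+w(z)}{\A+\nu}=\prod_i\frac{1+z^2/\mu_i}{1+z^2/\lambda_i}.
\end{equation}
The intervals $(\mu_i,\lambda_i)$ are disjoint. So $h_{\nu,\A}(s)=s\sum_i\int_{\mu_i}^{\lambda_i}y^{-s-1}dy$ is holomorphic for $\Re s>0$, with
\begin{equation}\label{alternating}
|h_{\nu,\A}(s)|\le\frac{|s|}{\Re s}\,\mu_1^{-\Re s}.
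\end{equation}

We compare $\A+w(z)$ with $\sigma(z):=\sqrt{(\nu+\A)^2+z^2}$, which has the same value at zero and the same growth at infinity. For $z>0$ let
$$\Phi_\nu(z):=\log\frac{\A+w(\nu z)}{\sigma(\nu z)}.$$

\begin{lemma}\label{bound}
Fix $\A$ and $\nu_0>\max(0,-\A)$. Then $\Phi_\nu(z)=O(\min(z,1/z))$, uniformly for $z>0$ and $\nu\ge\nu_0$.
\end{lemma}

\begin{proof}
Put $\rho=\sqrt{\nu^2+z^2}$. Bessel's equation reads $zw'=\rho^2-w^2$. From \eqref{ML} we get $w\ge\nu$ and $0\le zw'\le2w$. Therefore
$$\nu\le w\le\rho\le w+1.$$
It follows that $\A+w$ and $\sigma$ both lie in $[\nu+\A,\nu+\A+z]$. Since also $|\sigma-\rho|\le|\A|$, we obtain
$$|\A+w-\sigma|\le\min(z,1+2|\A|).$$
With $c=\min(1,1+\A/\nu_0)>0$ we have $\sigma\ge c\rho$ and $\A+w\ge cw\ge c\rho\,\nu_0/(1+\nu_0)$. So the logarithm of $(\A+w)/\sigma$ is $O(\min(z,1)/\rho)$. Now replace $z$ by $\nu z$.
\end{proof}

\begin{prop}\label{key}
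There is a function $E_\nu$, holomorphic for $\Re s>-1/2$, such that
\begin{equation}\label{key-eq}
h_{\nu,\A}(s)=\tfrac12(\nu+\A)^{-2s}+s^2\,\nu^{-2s}E_\nu(s).
\end{equation}
For $|\Re s|<1/2$ it is given by
\begin{equation}\label{E}
E_\nu(s)=\frac{2\sin\pi s}{\pi s}\int_0^\infty\Phi_\nu(z)\,z^{-2s-1}\,dz.
\end{equation}
In particular $h_{\nu,\A}(0)=1/2$ and $h'_{\nu,\A}(0)=-\log(\nu+\A)$.
\end{prop}

\begin{proof}
For $a>0$ and $0<s<1/2$ we have the elementary formula
$$a^{-s}=\frac{2s\sin\pi s}{\pi}\int_0^\infty\log\Bigl(1+\frac{z^2}a\Bigr)z^{-2s-1}\,dz.$$
Take the difference for $a=\mu_i$ and $a=\lambda_i$ and sum over $i$. The integrands are positive, so we may sum under the integral. Then subtract half of the formula for $a=(\nu+\A)^2$. By \eqref{product} the result is
$$h_{\nu,\A}(s)-\tfrac12(\nu+\A)^{-2s}=\frac{2s\sin\pi s}{\pi}\int_0^\infty\log\frac{\A+w(z)}{\sigma(z)}\;z^{-2s-1}\,dz.$$
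The substitution $z\mapsto\nu z$ gives \eqref{key-eq} with \eqref{E}. By Lemma \ref{bound}, the integral \eqref{E} is holomorphic for $|\Re s|<1/2$. For $\Re s>0$, equation \eqref{key-eq} itself defines a holomorphic function $E_\nu$, and the two definitions agree on the overlap.
\end{proof}

\section{The Subcomplexes of Type I}

Fix $k\le n-1$, put $\A=\A_k$, and let $\nu$ range over $F_k$. To sum \eqref{key-eq} we need the behaviour of $E_\nu$ for large $\nu$. Put $q=(1+\A/\nu)^2-1$. Then $\sigma(\nu z)=(\nu/t)\sqrt{1+qt^2}$, and by \eqref{debye} we have $w(\nu z)\sim(\nu/t)V/U$. Hence, uniformly for $z>0$,
\begin{equation}\label{P}
\Phi_\nu(z)\sim\sum_{r\ge1}\frac{M_r(t,\A)-D_r(t)}{\nu^r}-\frac12\log(1+qt^2)=:\sum_{r\ge1}\frac{P_r(t)}{\nu^r}.
\end{equation}
The $P_r(t)=\sum_{j\ge1}p_{r,j}t^j$ are polynomials without constant term. Letting $z\to0$ in \eqref{P} shows that $P_r(1)=0$. Thus $P_r(t)=O(\min(z,1/z))$, and for $|\Re s|<1/2$ we may define
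\begin{equation}\label{e}
e_r(s):=\frac{2\sin\pi s}{\pi s}\int_0^\infty P_r(t)\,z^{-2s-1}\,dz=\frac{-1}{s\,\Gamma(1+s)}\sum_jp_{r,j}\frac{\Gamma(s+j/2)}{\Gamma(j/2)}.
\end{equation}
The second equality is Euler's Beta integral, applied termwise for $-1/2<\Re s<0$. Since $\sum_jp_{r,j}=0$, the right hand side is holomorphic in the whole half-plane $\Re s>-1/2$.

\begin{lemma}\label{expansion}
Uniformly for $s$ in compact subsets of $\Re s>-1/2$,
$$E_\nu(s)=\sum_{r=1}^ne_r(s)\,\nu^{-r}+O(\nu^{-n-1}).$$
\end{lemma}

\begin{proof}
For $m\ge1$ put $\varepsilon_m(s)=E_\nu(s)-\sum_{r<m}e_r(s)\nu^{-r}$. We prove a strong bound near $s=0$ and a weak bound everywhere, and then interpolate.

The difference $\Phi_\nu-\sum_{r<m}P_r\nu^{-r}$ is $O(\nu^{-m})$ by \eqref{P}, and it is $O(\min(z,1/z))$ by Lemma \ref{bound}. Taking the geometric mean, it is $O(\nu^{-m/2}\min(z,1/z)^{1/2})$. Integration gives
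$$\varepsilon_m(s)=O(\nu^{-m/2})\qquad\text{for }|s|\le1/8.$$

Next, $E_\nu(s)$ is bounded independently of $\nu$, locally uniformly in $\Re s>-1/2$. For $|\Re s|<1/2$ this follows from \eqref{E} and Lemma \ref{bound}. For $\Re s>0$ it follows from \eqref{key-eq} and \eqref{alternating}, because $\mu_1/\nu^2\ge1-\A^2/\nu^2$ is bounded away from zero on $F_k$. Hence $\varepsilon_m=O(1)$ on compact sets.

The coordinate $\omega=s/(s+1)$ maps the half-plane onto the unit disc, and $|\omega|\le1/9$ implies $|s|\le1/8$. Let $1/9<a<a'<1$. Hadamard's three circles theorem, for the radii $1/9$, $a$ and $a'$, gives
$$\max_{|\omega|\le a}|\varepsilon_m|=O(\nu^{-\theta m/2}),\qquad\theta=\frac{\log(a'/a)}{\log(9a')}\in(0,1).$$
The exponent $\theta$ does not depend on $m$. Choose $m$ with $\theta m/2\ge n+1$, and absorb the terms with $n<r<m$ into the error.
\end{proof}

\begin{lemma}\label{constant}
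We have $e_r(0)=2C_r(\A)$.
\end{lemma}

\begin{proof}
By \eqref{e}, the number $e_r(0)/2$ is the image of $P_r$ under the linear map $t^j\mapsto-\frac12\psi(j/2)$. We apply this map to each coefficient in \eqref{P}. The polynomial $M_r-D_r$ gives the sum over $b$ in \eqref{C}. The logarithm gives $\frac14G(q)$, where
$$G(y):=\sum_{j\ge1}(-1)^{j+1}\psi(j)\frac{y^j}j=-\gamma\log(1+y)-\frac12\log^2(1+y).$$
The closed form follows by differentiation, using $\psi(j)=-\gamma+\sum_{1\le l<j}1/l$. Since $\log(1+q)=2\log(1+\A/\nu)$, we get
$$\frac14G(q)=G\Bigl(\frac\A\nu\Bigr)+\frac\gamma2\log\Bigl(1+\frac\A\nu\Bigr).$$
The coefficient of $\nu^{-r}$ on the right is the first term of \eqref{C}.
\end{proof}

\begin{prop}\label{type-I}
The function $Z_k$ extends meromorphically to $\Re s>-1/2$ and is regular at zero. We have $Z_k(0)=\frac12\zeta_{k,N}(0,\A_k)$ and
$$Z_k'(0)=\zeta'_{k,N}(0,\A_k)+\sum_{r=1}^nC_r(\A_k)\Res\zeta_{k,N}(r).$$
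\end{prop}

\begin{proof}
Sum \eqref{key-eq} over $F_k$ for $\Re s>n$ and insert Lemma \ref{expansion}. This gives
$$Z_k(s)=\frac12\zeta_{k,N}(2s,\A)+s^2\sum_{r=1}^ne_r(s)\,\zeta_{k,N}(2s+r)+s^2f(s).$$
Here $f$ is a series of holomorphic terms of size $O(\nu^{-2\Re s-n-1})$, so it is holomorphic for $\Re s>-1/2$. Near zero we have $\zeta_{k,N}(2s+r)=\Res\zeta_{k,N}(r)/(2s)+O(1)$. The claim now follows from Lemma \ref{constant}.
\end{proof}

\section{The Subcomplexes of Type II}\label{sec-II}

\begin{prop}\label{type-II}
The function $Z_{\rm har}$ is regular at zero. For odd $n$,
$$Z_{\rm har}'(0)=\frac12\sum_{k=0}^{(n-1)/2}(-1)^kb_k\log(n-2k+1).$$
For even $n$,
$$Z_{\rm har}'(0)=\frac{\log2}2\chi(N)-\sum_{k=0}^{n/2-1}(-1)^kb_k\Bigl(\sum_{l=0}^{n/2-k-1}\log(2l+1)+\frac12\log(n-2k+1)\Bigr).$$
\end{prop}

\begin{proof}
Let $\nu\ge1$. The recurrence $\nu J_\nu+xJ_\nu'=xJ_{\nu-1}$ shows that $\zeta_{\nu-1}-\zeta_\nu=h_{\nu,\nu}$. By Proposition \ref{key}, this difference is regular at zero, with
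\begin{equation}\label{step}
(\zeta_{\nu-1}-\zeta_\nu)(0)=\tfrac12,\qquad(\zeta_{\nu-1}-\zeta_\nu)'(0)=-\log2\nu.
\end{equation}
For $k<n/2$ we have $b_{n-k}=b_k$, $\A_k\ge0$ and $|\A_{n-k}|=\A_k+1=(n-2k+1)/2$. So the degrees $k$ and $n-k$ together contribute
$$-\tfrac12(-1)^kb_k\bigl(\zeta_{\A_k}+(-1)^n\zeta_{\A_k+1}\bigr)$$
to $Z_{\rm har}$. For odd $n$ the claim follows from \eqref{step}.

For even $n$ the middle degree adds $-\frac12(-1)^{n/2}b_{n/2}\zeta_{1/2}$, and all orders are half-integers. In terms of the Riemann zeta-function, $\zeta_{1/2}(s)=\pi^{-2s}\zeta_R(2s)$, so $\zeta_{1/2}'(0)=-\log2$. By \eqref{step} and induction,
$$-\zeta'_{m+1/2}(0)=\log2-\sum_{l=0}^m\log(2l+1),\qquad m\ge0.$$
Insert this with $m=n/2-k-1$ and $m=n/2-k$. The multiples of $\log 2$ add up to $\frac12\chi(N)\log2$, and the remaining terms are those stated.
\end{proof}

\section{The Full Formula and Low Dimensions}

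Propositions \ref{splitting}, \ref{type-I} and \ref{type-II} together prove the following.

\begin{thm}\label{total}
Let $M$ be the bounded generalized cone over a closed oriented Riemannian manifold $N$ of dimension $n\ge1$. Then $T(M,s)$ is regular at $s=0$, and
$$\log T(M)=Z_{\rm har}'(0)+\frac12\sum_{k=0}^{n-1}(-1)^k\Bigl(\zeta_{k,N}'(0,\A_k)+\sum_{r=1}^nC_r(\A_k)\Res\zeta_{k,N}(r)\Bigr),$$
with $Z_{\rm har}'(0)$ as in Proposition \ref{type-II} and $C_r$ as in \eqref{C}.
\end{thm}

By \eqref{duality}, the term of degree $n-1-k$ arises from the term of degree $k$ on replacing $\A_k$ by $-\A_k$ and multiplying by $(-1)^{n-1}$. For odd $n$ the degree $(n-1)/2$ is paired with itself. Combining the pairs and writing out \eqref{C}, we obtain Theorems 8.1 and 8.2 of [V], with no restriction on $g^N$.

\begin{thm}\label{final-odd}
If $\dim M=n+1$ is odd, then
\begin{align*}
\log T(M)={}&\frac{\log2}2\chi(N)-\sum_{k=0}^{n/2-1}(-1)^kb_k\sum_{l=0}^{n/2-k-1}\log(2l+1)\\
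&-\frac12\sum_{k=0}^{n/2-1}(-1)^kb_k\log(n-2k+1)\\
&+\sum_{k=0}^{n/2-1}\frac{(-1)^k}2\biggl[\zeta'_{k,N}(0,\A_k)-\zeta'_{k,N}(0,-\A_k)\\
&\quad+\sum_{r=1}^n(-1)^{r+1}\frac{\A_k^r-(-\A_k)^r}r\Res\zeta_{k,N}(r)\Bigl(\frac\gamma2+\psi(r)\Bigr)\\
&\quad+\frac12\sum_{r=1}^n\Res\zeta_{k,N}(r)\sum_{b=0}^r\bigl(z_{r,b}(-\A_k)-z_{r,b}(\A_k)\bigr)\psi\Bigl(b+\frac r2\Bigr)\biggr].
\end{align*}
\end{thm}

\begin{thm}\label{final-even}
Let $\dim M=n+1$ be even. Put $\delta_k=1/2$ for $k=(n-1)/2$ and $\delta_k=1$ otherwise. Then
\begin{align*}
\log T(M)={}&\frac12\sum_{k=0}^{(n-1)/2}(-1)^kb_k\log(n-2k+1)\\
&+\sum_{k=0}^{(n-1)/2}\frac{(-1)^k}2\,\delta_k\biggl[\zeta'_{k,N}(0,\A_k)+\zeta'_{k,N}(0,-\A_k)\\
&\quad+\sum_{r=1}^n(-1)^{r+1}\frac{\A_k^r+(-\A_k)^r}r\Res\zeta_{k,N}(r)\Bigl(\frac\gamma2+\psi(r)\Bigr)\\
&\quad+\frac12\sum_{r=1}^n\Res\zeta_{k,N}(r)\sum_{b=0}^r\bigl(2x_{r,b}-z_{r,b}(-\A_k)-z_{r,b}(\A_k)\bigr)\psi\Bigl(b+\frac r2\Bigr)\biggr].
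\end{align*}
\end{thm}

\begin{cor}\label{low}
If $\dim M=2$, then
$$\log T(M)=\frac{b_0}2\log2+\frac12\zeta_{0,N}'(0)-\frac14\Res\zeta_{0,N}(1).$$
If $\dim M=3$, then
\begin{align*}
\log T(M)={}&\frac{\log2}2\chi(N)-\frac{b_0}2\log3+\frac12\zeta'_{0,N}\bigl(0,\tfrac12\bigr)-\frac12\zeta'_{0,N}\bigl(0,-\tfrac12\bigr)\\
&+\frac{\log2}2\Res\zeta_{0,N}(1)+\frac18\Res\zeta_{0,N}(2).
\end{align*}
\end{cor}

\begin{proof}
Lemma \ref{constant} and \eqref{e} give
$$C_r(\A)=\int_0^\infty P_r(t)\,\frac{dz}z=\int_0^1\frac{P_r(t)}{t(1-t^2)}\,dt.$$
Integrals of this form also appear in [BKD, (9.8)]. From \eqref{P} we compute
$$P_1=\A t(1-t)-\tfrac12t(1-t^2),\qquad P_2=t^2(1-t^2)\Bigl(\frac\A2-\A^2-\frac14+\frac34t^2\Bigr).$$
Hence $C_1(\A)=\A\log2-\frac12$ and $C_2(\A)=\frac1{16}+\frac\A4-\frac{\A^2}2$. Insert these in Theorem \ref{total}, with $\A_0=0$ for $n=1$ and $\A_0=-\A_1=1/2$ for $n=2$.
\end{proof}

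\begin{remark}
In the arXiv version of \textup{[V, Corollary 8.4]} the last coefficient is printed as $1/16$. The general formula \textup{[V, Theorem 8.1]} gives $1/8$, as above.
\end{remark}

\section{The cone over a circle}

The two-dimensional cone of arbitrary length and angle, treated in [V, Theorem 9.1], needs no separate analysis.

\begin{thm}
Let $R,\kappa>0$, and let $M=(0,R]\times S^1$ carry the metric $dx^2\oplus\kappa^{-2}x^2g^{S^1}$. Then
$$2\log T(M)=-\log(\pi R^2)+\log\kappa-\frac1\kappa.$$
\end{thm}

\begin{proof}
First let $R=1$. Here $\zeta_{0,N}(s)=2\kappa^{-s}\zeta_R(s)$, so
$$\zeta_{0,N}(0)=-1,\qquad\zeta'_{0,N}(0)=\log\kappa-\log2\pi,\qquad\Res\zeta_{0,N}(1)=2/\kappa.$$
Corollary \ref{low} gives the claim in this case. By Proposition \ref{type-I} and \eqref{step}, we also have $T(M,0)=\frac14\zeta_{0,N}(0)-\frac14=-\frac12$. Dilating the cone to length $R$ multiplies $T(M,s)$ by $R^{2s}$, and so adds $-\log R$ to $\log T(M)$.
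\end{proof}

\section{References}

\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{2mm}

[AS] M. Abramowitz, I. A. Stegun (eds.), \emph{Handbook of Mathematical Functions}, National Bureau of Standards, Applied Mathematics Series 55 (1964).

[BFK] D. Burghelea, L. Friedlander, T. Kappeler, \emph{Meyer--Vietoris type formula for determinants of elliptic differential operators}, J. Funct. Anal. 107, 34--65 (1992).

[BKD] M. Bordag, K. Kirsten, J. S. Dowker, \emph{Heat-kernels and functional determinants on the generalized cone}, Comm. Math. Phys. 182, 371--394 (1996).

[Ch1] J. Cheeger, \emph{Analytic torsion and the heat equation}, Ann. of Math. 109, 259--322 (1979).

[Ch2] J. Cheeger, \emph{Spectral geometry of singular Riemannian spaces}, J. Diff. Geom. 18, 575--657 (1983).

[Dar] A. Dar, \emph{Intersection R-torsion and analytic torsion for pseudomanifolds}, Math. Z. 194, 193--216 (1987).

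[DK] J. S. Dowker, K. Kirsten, \emph{Spinors and forms on the ball and the generalized cone}, Comm. Anal. Geom. 7, 641--679 (1999).

[G] P. B. Gilkey, \emph{Invariance Theory, the Heat Equation, and the Atiyah--Singer Index Theorem}, 2nd ed., CRC Press (1995).

[HS] L. Hartmann, M. Spreafico, \emph{The analytic torsion of the finite metric cone over a compact manifold}, J. Math. Soc. Japan 69, 311--371 (2017).

[KL] K. Kirsten, Y. Lee, \emph{The BFK type gluing formula of zeta-determinants for the Robin boundary condition}, arXiv:2306.17572.

[L1] M. Lesch, \emph{Determinants of regular singular Sturm--Liouville operators}, Math. Nachr. 194, 139--170 (1998).

[L2] M. Lesch, \emph{The analytic torsion of the model cone}, unpublished notes (1994), cited from [V].

[LV] M. Lesch, B. Vertman, \emph{Regularizing infinite sums of zeta-determinants}, arXiv:1306.0780.

[Mu] W. M\"uller, \emph{Analytic torsion and R-torsion of Riemannian manifolds}, Adv. Math. 28, 233--305 (1978).

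[O] F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press (1974).

[RS] D. B. Ray, I. M. Singer, \emph{R-torsion and the Laplacian on Riemannian manifolds}, Adv. Math. 7, 145--210 (1971).

[S] M. Spreafico, \emph{Zeta function and regularized determinant on a disc and on a cone}, J. Geom. Phys. 54, 355--371 (2005).

[V] B. Vertman, \emph{Analytic torsion of a bounded generalized cone}, Comm. Math. Phys. 290, 813--860 (2009). Statement numbers refer to arXiv:0808.0449.

\endgroup

\end{document}
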